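\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\bP}{\boldsymbol{\Phi}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\tP}{\widetilde{\Phi}}

\title{\bf Gauge Fixing around Classical Solutions\\ and the One-Loop Determinant\\ in Open Superstring Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study gauge fixing of the Wess-Zumino-Witten-type open superstring field theory around an arbitrary classical solution.
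First, we extend the gauge-fixing conditions of Torii [arXiv:1201.1762] by giving each picture number its own coefficients and by admitting more general nonzero modes, and we find a necessary and sufficient criterion for their validity.
Next, we obtain all the propagators in closed form.
We then sum the whole tower of ghosts at one loop.
Only finitely many ghost string fields contribute at each mass level.
For all our zero-mode gauges and at every level cutoff, the one-loop determinant equals the Siegel-gauge determinant of the small Hilbert space at picture number $-1$.
In particular, the unphysical poles and the double poles of the propagators cancel exactly.
The Neveu-Schwarz loop with any number of legs reduces to cubic diagrams with picture-zero external states.
\end{abstract}

\tableofcontents

\section{Introduction}

Loop diagrams are where a field theory of open strings meets closed strings. They are also where its gauge fixing is fully tested, since ghosts do not propagate in trees with physical external states. In the cubic bosonic theory~\cite{Witten}, all the ghosts fit into one string field~\cite{Thorn}, and the Siegel-gauge diagrams cover the moduli spaces of Riemann surfaces~\cite{GMW,Zwiebach}.

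The Wess-Zumino-Witten (WZW) type action of Berkovits~\cite{Berkovits} for the Neveu-Schwarz (NS) sector of the superstring has a more intricate ghost structure. Kroyter, Okawa, Schnabl, Torii and Zwiebach~\cite{KOSTZ} found that at world-sheet ghost number $-n$ there is a ghost $\Phi_{(-n,j)}$ for each picture number $0\le j\le n$. They computed propagators, and showed that in one particular gauge the free action reduces to that of Witten's superstring field theory in the Siegel gauge. Torii~\cite{Torii} then considered the conditions
\begin{equation}
x\,b_0\Phi_{(-n,j)}+y\,\zeta_0\Phi_{(-n,j-1)}=0\quad(1\le j\le n),\qquad
b_0\Phi_{(-n,0)}=\zeta_0\Phi_{(-n,n)}=0,
\label{old}
\end{equation}
where $\zeta_0$ is $\xi_0$ or the zero mode $d_0$ of $d=[Q,b\xi]$. He proved their validity off the mass shell, derived the propagators, and gave an extension modelled on linear $b$-gauges~\cite{KSZ}.

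That analysis concerns the free theory around the perturbative vacuum, with one ratio $x:y$ for each $n$. When nonzero modes of $\xi$ are admitted, their coefficients are tied to those of $b$, and only $xy=0$ is treated. Moreover, the propagators have poles at $xL_0+y=0$ for $\zeta_0=\xi_0$, and double poles at $L_0=0$ for $\zeta_0=d_0$. Evidence that the double poles are harmless came from the four-point tree amplitude~\cite{FNS} and from the massless components~\cite{Torii}.

Later work went in other directions. Partial gauge fixing by a general line integral of $\xi$ was introduced in ref.~\cite{INOT}. It was extended to the ghosts by Iimori and Torii~\cite{IT}, who also analyzed the reducibility of the interacting theory. Partial gauge fixing relates the theory to the $A_\infty$ formulation~\cite{EKS,EOT}, whose tree-level S-matrix agrees with the first-quantized one~\cite{Konopka,Kunitomo}. Master actions in the large Hilbert space were studied in refs.~\cite{constrained,MN}. We know of no extension of the results of ref.~\cite{Torii} to nontrivial solutions, and of no computation in which the tower of ghosts is summed in a loop. The present paper supplies both.

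First, around any classical solution, we consider the conditions
\begin{equation}
x_j\,B\Phi_{(-n,j)}+y_j\,Z\Phi_{(-n,j-1)}=0\qquad(0\le j\le n+1),
\label{new}
\end{equation}
where $B$ and $Z$ generalize $b_0$ and $\zeta_0$ and the coefficients depend freely on $j$. Let $\cQ$ be the BRST operator shifted by the solution. Off the mass shell, and under a Fredholm-type hypothesis needed only for the converse, the gauge \eqref{new} is valid if and only if the following two requirements are met (proposition~\ref{criterion}):
\begin{enumerate}
\item For $1\le j\le n$, the operator $x_j\{\cQ,B\}+y_j\{\eta_0,Z\}$ is invertible on the states of quantum number $(-n,j-1)$ annihilated by $B$ and $\eta_0$.
\item There is no $j$ with $x_j=y_{j+1}=0$.
\end{enumerate}
We also describe the residual gauge symmetry on the mass shell (proposition~\ref{reduction}).

Second, we give the propagators in all these gauges and backgrounds by one formula (proposition~\ref{propagators}).

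Third, we compute the one-loop effective action $\Gamma$ in a background $A=\e^{-\Phi_{\rm cl}}Q\e^{\Phi_{\rm cl}}$. For all zero-mode gauges of the form \eqref{new} we find (proposition~\ref{oneloop})
\begin{equation}
\Gamma=-\frac12\sum_{g\in\mathbb Z}(-1)^g\,
\mathrm{Tr}_{\,\text{small},\,(g,-1)}\ln\Bigl(1+\frac{b_0}{L_0}\,\mathrm{ad}_A\Bigr).
\label{introGamma}
\end{equation}
The trace is over the small Hilbert space at picture number $-1$ only. The equality is exact at every level cutoff, although the cutoff destroys the nilpotency of $\cQ$.

Section~\ref{action} sets up the action around a classical solution. The gauge-fixing conditions are introduced in section~\ref{conditions}, and their validity is examined in section~\ref{validity}. Section~\ref{prop} gives the propagators and section~\ref{loop} the one-loop determinant. We conclude in section~\ref{summary}.

\section{The action around a classical solution and its gauge fixing}
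\label{action}

We use the conventions of ref.~\cite{Torii} and write $\eta$ for $\eta_0$. Let $H_{g,p}$ be the GSO-even NS states of ghost number $g$ and picture number $p$ in the large Hilbert space. Let $K_{g,p}=H_{g,p}\cap\ker\eta$ be those in the small Hilbert space. The BPZ inner product pairs $H_{g,p}$ with $H_{2-g,-1-p}$ and vanishes on $K\times K$.

Let $\Phi_{\rm cl}$ solve the equation of motion $\eta(\e^{-\Phi_{\rm cl}}Q\e^{\Phi_{\rm cl}})=0$. Then $A=\e^{-\Phi_{\rm cl}}Q\e^{\Phi_{\rm cl}}$ lies in $K_{1,0}$ and obeys $QA+A^2=0$. Define
\begin{equation}
\cQ:=Q+\cA,\qquad \cA\chi\equiv\mathrm{ad}_A\chi:=A\chi-(-1)^{\epsilon(\chi)}\chi A .
\end{equation}
The operator $\cQ$ is a BPZ-odd derivation of quantum number $(1,0)$, and
\begin{equation}
\cQ^2=\eta^2=\{\cQ,\eta\}=0 .
\end{equation}
If the full field is written as $\e^{\Phi_{\rm cl}}\e^{\Phi}$, the action for $\Phi$ is, up to a constant, the original action with $Q$ replaced by $\cQ$~\cite{Kluson,MS}. Its quadratic part is $-\frac{\iu}{2}\langle\Phi,\cQ\eta\Phi\rangle$.

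The ghosts are therefore those of refs.~\cite{KOSTZ,Torii}. For $n\ge0$ we set
\begin{equation}
\bP_{-n}=(\Phi_0,\dots,\Phi_n)\in\cC_n:=\bigoplus_{j=0}^nH_{-n,j},\qquad
\bP_{n+2}=(\tP_0,\dots,\tP_n)\in\bigoplus_{j=0}^nH_{n+2,-1-j},
\end{equation}
and pair these vectors by $\sum_j\langle\tP_j,\Phi_j\rangle$. A superscript $t$ denotes transposition with respect to this pairing. Define $E_0:=\iu\cQ\eta=E_0^t$ on $\cC_0$, and define $E_n:\cC_n\to\cC_{n-1}$ for $n\ge1$ by
\begin{equation}
(E_n\bP)_j:=\cQ\Phi_j+\eta\Phi_{j+1}\qquad(0\le j\le n-1).
\end{equation}
Then $E_nE_{n+1}=0$ for all $n\ge0$. The extended action is
\begin{equation}
S=-\frac12\langle\bP_0,E_0\bP_0\rangle-\sum_{n\ge0}\langle\bP_{n+2},E_{n+1}\bP_{-n-1}\rangle .
\label{S}
\end{equation}
It is unchanged when an element of $\operatorname{im}E_{n+1}$ is added to $\bP_{-n}$, or an element of $\operatorname{im}E_n^t$ to $\bP_{n+2}$.

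To fix the gauge, we restrict $\bP_{-n}$ to a subspace $\Sigma_n\subset\cC_n$ and $\bP_{n+2}$ to its annihilator $\Sigma_n^\perp$. The second restriction is the one compatible with the BRST transformation~\cite{Torii}. The gauge is \emph{reachable} if $\cC_n=\Sigma_n+\operatorname{im}E_{n+1}$, and \emph{complete} if $\Sigma_n\cap\operatorname{im}E_{n+1}=0$. It is \emph{valid} if it is both.

As in ref.~\cite{Torii}, the arguments of sections~\ref{conditions}--\ref{prop} are algebraic. They apply to any space of string fields on which the operators act and the pairing is nondegenerate, and invertibility always refers to that space. Where an inverse is transposed, we assume that it has a BPZ conjugate. The determinants of section~\ref{loop} are finite-dimensional and need no such assumptions.

\section{Gauge-fixing conditions}
\label{conditions}

\subsection{The operators $B$ and $Z$}

Let $B=\sum_r v_rb_r$ be a nonzero combination of $b$-modes, and let
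\begin{equation}
Z=\sum_r\omega_r\xi_r\quad(\omega_0=1)\qquad\text{or}\qquad Z=\sum_rv_rd_r .
\end{equation}
The $\omega_r$ with $r\neq0$ are arbitrary and unrelated to the $v_r$. The operators $B$ and $Z$ have quantum numbers $(-1,0)$ and $(-1,1)$, and
\begin{equation}
B^2=Z^2=\{B,Z\}=\{\eta,B\}=0 .
\label{alg}
\end{equation}
For the first choice of $Z$ this is immediate from the operator products, and for the second it is shown in section 6.2 of ref.~\cite{Torii}. We put
\begin{equation}
\cL:=\{\cQ,B\},\qquad M:=\{\eta,Z\},\qquad W_{g,p}:=K_{g,p}\cap\ker B .
\end{equation}
Thus $M=1$ for the first choice and $M=\sum_rv_rL_r$ for the second. We assume throughout that $M$ is invertible.

By \eqref{alg}, $\cL$ commutes with $B$ and $\eta$, and $M$ commutes with $B$, $\eta$ and $Z$. Both operators therefore preserve $W$, and $\cL=B\cQ$ on $W$. Since $\{B,c_{-r}\}=v_r$ and $\{\eta,c_{-r}\}=0$, we have $W=BK$. The operator $\Zb:=ZM^{-1}$ satisfies
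\begin{equation}
\{\eta,\Zb\}=1,\qquad \Zb^2=\{B,\Zb\}=0 .
\end{equation}
In particular, $\eta\Zb$ is a projector onto $K$. We do not assume that $\cL$ commutes with $Z$ or $M$. In a nontrivial background it generally does not.

\subsection{Conditions on the ghosts}

Fix $n\ge0$. Choose pairs of numbers $(x_j,y_j)\neq(0,0)$ for $1\le j\le n$, and set
\[
(x_0,y_0)=(1,0),\qquad (x_{n+1},y_{n+1})=(0,1),\qquad \Phi_{-1}=\Phi_{n+1}=0
\]
for the components of $\bP_{-n}$. We define $\Sigma_n$ by
\begin{subequations}\label{gfc}
\begin{align}
x_jB\Phi_j+y_jZ\Phi_{j-1}&=0\qquad(0\le j\le n+1),\label{rows}\\
BZ\Phi_j&=0\qquad(0\le j\le n).\label{supp}
\end{align}
\end{subequations}
All the data $B$, $Z$, $x_j$, $y_j$ may depend on $n$. Eq.~\eqref{rows} is the general condition that has one row for each picture number and whose entries are multiples of $B$ and $Z$.

Acting with $Z$ on row $j$ and with $B$ on row $j+1$, we see that \eqref{supp} follows from \eqref{rows} unless $x_j=y_{j+1}=0$. This exception cannot occur for $j$-independent coefficients, so the gauges of ref.~\cite{Torii} are special cases of \eqref{gfc}.

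We decompose each component into two fields in the small Hilbert space:
\begin{equation}
\Phi_j=s_j+\Zb t_j,\qquad s_j:=\eta\Zb\Phi_j\in K_{-n,j},\qquad t_j:=\eta\Phi_j\in K_{1-n,j-1}.
\label{st}
\end{equation}

\begin{Lem}
With $s_{-1}=t_{n+1}=0$, conditions \eqref{gfc} are equivalent to
\begin{equation}
(\mathrm C_j):\qquad Bs_{j-1}=0,\qquad x_jBt_j=y_jMs_{j-1}\qquad(0\le j\le n+1).
\label{Cj}
\end{equation}
\end{Lem}
\begin{pf}
We have $B\Phi_j=Bs_j-\Zb Bt_j$ and $Z\Phi_j=\Zb Ms_j$, and $\Zb$ is injective on $K$. Hence \eqref{supp} says that $Bs_j=0$. Given this, the left-hand side of \eqref{rows} is $\Zb(y_jMs_{j-1}-x_jBt_j)$.
\end{pf}

In particular, $(\mathrm C_0)$ reads $Bt_0=0$ and $(\mathrm C_{n+1})$ reads $s_n=0$.

\subsection{Conditions on the antighosts}

\begin{Prop}[Antighost conditions]
With $\star$ denoting BPZ conjugation, $\Sigma_n^\perp$ is given by
\begin{equation}
B^\star Z^\star\tP_j=0\quad(0\le j\le n),\qquad
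x_jB^\star\tP_{j-1}+y_jZ^\star\tP_j=0\quad(1\le j\le n).
\label{anti}
\end{equation}
\end{Prop}
\begin{pf}
It suffices to show that $\Sigma_n$ is spanned by vectors of two types:
\begin{itemize}
\item[(a)] those whose only nonzero component is $\Phi_j=BZ\chi$;
\item[(b)] those whose only nonzero components are $\Phi_{j-1}=x_jB\psi$ and $\Phi_j=y_jZ\psi$, with $1\le j\le n$.
\end{itemize}
Both types satisfy \eqref{gfc} by \eqref{alg}.

Conversely, let $(s_{j-1},t_j)$ satisfy $(\mathrm C_j)$ with $1\le j\le n$. If $x_j\ne0$, choose $\psi\in K$ with $s_{j-1}=x_jB\psi$. If $x_j=0$, then $s_{j-1}=0$, and we take $\psi=(y_jM)^{-1}t_j$. In both cases, subtracting the vector (b) leaves $s_{j-1}=0$ and $t_j\in W$. After doing this for every $j$, each component lies in $\Zb W=\Zb BK$, so the remainder is a sum of vectors of type (a).
\end{pf}

\section{Validity of the gauge-fixing conditions}
\label{validity}

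The validity is governed by the operators
\begin{equation}
D_j:=x_j\cL+y_jM\ :\ W_{-n,j-1}\to W_{-n,j-1}\qquad(0\le j\le n+1).
\label{D}
\end{equation}
Here $D_0=\cL$, and $D_{n+1}=M$ is invertible. We say that we are \emph{off the mass shell} if $\cL$ is invertible on $W_{g,-1}$ for all $g\le1$. For $A=0$ and $B=b_0$, this is the condition $L_0\ne0$.

\subsection{Two lemmas}

As in appendix C of ref.~\cite{Torii}, we impose the conditions one picture at a time. Let $\lambda\in K_{-n,j-1}$, and let $\bL\in\cC_{n+1}$ have the single nonzero component $\Lambda_j=\Zb\lambda$. Since $\eta\Zb\lambda=\lambda$, the transformation $\bP\to\bP-E_{n+1}\bL$ changes only three of the fields \eqref{st}:
\begin{equation}
s_{j-1}\to s_{j-1}-\lambda,\qquad t_j\to t_j+\cQ\lambda,\qquad s_j\to s_j-Y\lambda,
\qquad Y:=\eta\Zb\cQ\Zb .
\label{elem}
\end{equation}
Components with indices out of range are to be ignored. On $K$ we have $Y=\{\cQ,\Zb\}$. The transformation \eqref{elem} does not affect the conditions $(\mathrm C_i)$ with $i<j$.

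\begin{Lem}[One step of reachability]\label{step}
Suppose that $D_j$ is invertible, and define the operators
\begin{equation}
h_j:=x_jD_j^{-1}B,\qquad T_j:=1-h_j\cQ
\label{hT}
\end{equation}
on $K_{1-n,j-1}$ and $K_{-n,j-1}$, respectively. Then \eqref{elem} with $\lambda=T_js_{j-1}-h_jt_j$ achieves $(\mathrm C_j)$.
\end{Lem}
\begin{pf}
For $j=0$ we have $\lambda=-\cL^{-1}Bt_0\in W$, so $B(t_0+\cQ\lambda)=0$. For $j=n+1$ we have $\lambda=s_n$, which sets $s_n$ to zero. For $1\le j\le n$, the new $s_{j-1}$ is $w:=h_j(t_j+\cQ s_{j-1})$, which lies in $W$. The new $t_j$ is $t_j'=t_j+\cQ s_{j-1}-\cQ w$. Hence $x_jBt'_j=D_jw-x_j\cL w=y_jMw$.
\end{pf}

\begin{Lem}\label{closed}
Suppose that $D_1,\dots,D_n$ are injective. If $\bP\in\Sigma_n$ satisfies $E_n\bP=0$ and $t_0=0$, then $\bP=0$.
\end{Lem}
\begin{pf}
Assume $t_{j-1}=0$ for some $1\le j\le n$. Then $\Phi_{j-1}=s_{j-1}\in W$, and $E_n\bP=0$ gives $t_j=-\cQ s_{j-1}$. Condition $(\mathrm C_j)$ becomes $D_js_{j-1}=0$. Thus $s_{j-1}=0$ and $t_j=0$. By induction, all the $t_j$ and $s_0,\dots,s_{n-1}$ vanish. Finally, $s_n=0$ by $(\mathrm C_{n+1})$.
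\end{pf}

\subsection{Reachability and completeness}

The next proposition holds on the mass shell as well. It identifies any failure of the gauge \eqref{gfc} with a failure of the gauge $B\Psi=0$ in the small Hilbert space at picture number $-1$.

\begin{Prop}[Reduction to picture number $-1$]\label{reduction}
Suppose that $D_1,\dots,D_n$ are invertible.\\
{\bf (A)} A vector $\bP\in\cC_n$ can be gauge-transformed into $\Sigma_n$ if and only if $\eta\Phi_0\in W_{1-n,-1}+\cQ K_{-n,-1}$.\\
{\bf (B)} The map $\bP\mapsto\eta\Phi_0$ is a bijection from $\Sigma_n\cap\operatorname{im}E_{n+1}$ onto $W_{1-n,-1}\cap\cQ K_{-n,-1}$.
\end{Prop}
\begin{pf}
(A) Adding $E_{n+1}\bL$ changes $t_0=\eta\Phi_0$ by $-\cQ\eta\Lambda_0$, so the condition is necessary. If it holds, we achieve $(\mathrm C_0)$ by \eqref{elem} with $j=0$. We then apply lemma~\ref{step} for $j=1,\dots,n+1$ in this order.

(B) The same formula for the change of $t_0$ shows that the map has the stated target. It is injective by lemma~\ref{closed}, since $E_nE_{n+1}=0$. Now let $\cQ\lambda\in W_{1-n,-1}$ with $\lambda\in K_{-n,-1}$. Starting from $\bP=0$, the transformation \eqref{elem} with $j=0$ gives $t_0=\cQ\lambda$. The steps $j=1,\dots,n+1$ then lead into $\Sigma_n$ without changing $t_0$. Hence the map is onto.
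\end{pf}

\begin{Prop}[Criterion for validity]\label{criterion}
Assume that we are off the mass shell.\\
{\bf (A)} If $D_1,\dots,D_n$ are invertible, the gauge \eqref{gfc} is valid. Moreover, $\ker E_n=\operatorname{im}E_{n+1}$.\\
{\bf (B)} Assume that each $D_j$ is surjective whenever it is injective. If one of $D_1,\dots,D_n$ is not invertible, the gauge \eqref{gfc} is not complete.\\
{\bf (C)} Assume in addition that $B$ does not vanish identically on any $K_{-n,j}$. Then the conditions \eqref{rows} alone define a valid gauge if and only if $D_1,\dots,D_n$ are invertible and there is no $j$ with $x_j=y_{j+1}=0$.
\end{Prop}
\begin{pf}
(A) For $t\in K_{1-n,-1}$ we have $t-\cQ\cL^{-1}Bt\in W$. If $t\in W_{1-n,-1}$ and $\cQ t=0$, then $\cL t=0$ and hence $t=0$. Reachability and completeness now follow from proposition~\ref{reduction}.

Next let $E_n\bP=0$, and transform $\bP$ into $\Sigma_n$. We have $\cQ t_0=0$: for $n=0$ this is the equation $E_0\bP=0$ itself, and for $n\ge1$ it follows by acting with $\eta$ on $\cQ\Phi_0+\eta\Phi_1=0$. Thus $t_0=0$, and the transformed vector vanishes by lemma~\ref{closed}.

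(B) Let $j$ be the largest index for which $D_j$ is not invertible. There is a nonzero $w\in W_{-n,j-1}$ with $D_jw=0$. Apply \eqref{elem} to $\bP=0$ with $\lambda=-w$. The result has $s_{j-1}=w$ and $t_j=-\cQ w$, and it satisfies $(\mathrm C_i)$ for all $i\le j$. Lemma~\ref{step} achieves the remaining conditions without changing $s_{j-1}$. We obtain a nonzero element of $\Sigma_n\cap\operatorname{im}E_{n+1}$.

(C) If there is no $j$ with $x_j=y_{j+1}=0$, then \eqref{rows} implies \eqref{supp}, and (A) and (B) apply. If some $D_j$ is not invertible, the residual transformation found in (B) also preserves \eqref{rows}. It remains to consider the case in which all the $D_j$ are invertible and $x_j=y_{j+1}=0$ for some $j$. Take $s\in K_{-n,j}$ with $Bs\ne0$, and let $\bP$ have the single component $\Phi_j=s$. This vector satisfies \eqref{rows} but not \eqref{supp}. By (A) it is gauge equivalent to an element of $\Sigma_n$. That element is a different solution of \eqref{rows}, so the gauge is not complete.
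\end{pf}

The hypothesis of (B) holds whenever $W_{-n,j-1}$ is a union of finite-dimensional $D_j$-invariant subspaces. The additional hypothesis of (C) holds in the Fock space.

\subsection{Some examples}

\noindent{\bf (I) Zero modes at $A=0$.}
Here $D_j=x_jL_0+y_j$ for $Z=\xi_0$, and $D_j=(x_j+y_j)L_0$ for $Z=d_0$. For $j$-independent coefficients, (A) recovers the result of ref.~\cite{Torii}, and (B) shows that the condition $D_j\neq0$ cannot be dropped. The $b_0$-$d_0$ gauge with $(x_j,y_j)=(n+1-j,\,j)$ is an example of a valid gauge that lies outside the family \eqref{old} for $n\ge2$. For $Z=\xi_0$ and $y_1,\dots,y_n\ne0$, proposition~\ref{reduction} applies also at $L_0=0$. The residual symmetry there is exactly that of the Siegel gauge at picture number $-1$.

\medskip\noindent{\bf (II) Nonzero modes at $A=0$.}
Let $Z=\xi_0$, $v_0=1$, and $v_r=0$ for $r<0$. This includes the Schnabl gauge~\cite{Schnabl} and its regularizations~\cite{KSZ}. At fixed momentum, $\cL-L_0$ strictly lowers the level. The Fock states of fixed $(g,p)$ up to a given level span a finite-dimensional space (lemma~\ref{count}), on which $x_j\cL+y_j$ is triangular. Therefore \eqref{gfc} is valid on the Fock space whenever $L_0\neq0$ and $x_jL_0+y_j\ne0$ at all levels. This covers the case $x_jy_j\neq0$ left aside in ref.~\cite{Torii}. It also avoids the sliver-frame zero mode of $\xi$, which was found there to be singular.

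\medskip\noindent{\bf (III) Perturbative backgrounds.}
If $A$ is a formal power series with no constant term, then $D_j$ differs from its value at $A=0$ by the higher-order term $x_j\{\cA,B\}$. It is inverted order by order by the geometric series, provided that it is invertible at $A=0$ for all the momenta that occur.

\section{Propagators}
\label{prop}

In this section we assume the hypotheses of proposition~\ref{criterion}(A) for every $n$. The operators $B$ and $Z$ may differ from one $n$ to another.

Applying lemma~\ref{step} for $j=0,\dots,n+1$ in turn gives the parameters
\[
\lambda_j=T_j(s_{j-1}-Y\lambda_{j-1})-h_jt_j,\qquad \lambda_{-1}=0 .
\]
Solving this recursion, we define $R_n:\cC_n\to\cC_{n+1}$ by $(R_n\bP)_j=\Zb\lambda_j$, that is,
\begin{equation}
(R_n\bP)_j=\Zb\sum_{i=0}^{j}(-T_jY)(-T_{j-1}Y)\cdots(-T_{i+1}Y)\,
\bigl(T_i\,\eta\Zb\,\Phi_{i-1}-h_i\,\eta\,\Phi_i\bigr).
\label{R}
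\end{equation}
The product of the factors $-TY$ is empty for $i=j$. By construction,
\begin{equation}
\Pi_n:=1-E_{n+1}R_n
\end{equation}
is the projector onto $\Sigma_n$ along $\operatorname{im}E_{n+1}$. It satisfies $E_n\Pi_n=E_n$.

The propagator $\Delta_n$ is the inverse of $E_n$ on the gauge-fixed fields. It is determined uniquely by three requirements: it takes values in $\Sigma_n$, it obeys $\Delta_nE_n=\Pi_n$, and it vanishes on the sources that decouple. These sources form $\Sigma_0^\perp$ for $n=0$ and $\Sigma_{n-1}$ for $n\ge1$.

\begin{Prop}[Propagators]\label{propagators}
The propagators of the action \eqref{S} are
\begin{align}
\Delta_0&=JE_0J^t,\qquad J:=-\iu\,\Zb\cL^{-1}B\,\eta\Zb,\label{Delta0}\\
\Delta_{n+1}&=(1-E_{n+2}R_{n+1})\,R_n\qquad(n\ge0),\label{Deltan}
\end{align}
where $J$ is built from the operators $B$ and $Z$ chosen for $n=0$. They also satisfy $E_0\Delta_0=\Pi_0^t$ and $E_{n+1}\Delta_{n+1}=1-\Pi_n$.
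\end{Prop}
\begin{pf}
The operator $J$ takes values in $\Zb W_{1,-1}=\Sigma_0$. The product $JE_0=\Zb\cL^{-1}B\cQ\eta$ is the identity on $\Sigma_0$ and vanishes on $\operatorname{im}E_1$, so it equals $\Pi_0$. Hence $\Delta_0=J\Pi_0^t$, which vanishes on $\ker\Pi_0^t=\Sigma_0^\perp$. Furthermore, $\Delta_0E_0=J(E_0\Pi_0)^t=JE_0=\Pi_0$. Since $\Delta_0^t=\Delta_0$, transposition gives $E_0\Delta_0=\Pi_0^t$.

Next, $\Delta_{n+1}=\Pi_{n+1}R_n$ takes values in $\Sigma_{n+1}$, and $E_{n+1}\Delta_{n+1}=E_{n+1}R_n=1-\Pi_n$. By proposition~\ref{criterion}(A), $\Pi_{n+1}$ annihilates $\ker E_{n+1}$. This kernel contains $R_n\bP$ for $\bP\in\Sigma_n$, so $\Delta_{n+1}$ vanishes on $\Sigma_n$. It also contains $R_nE_{n+1}\bL-\bL$ for every $\bL$, so $\Delta_{n+1}E_{n+1}=\Pi_{n+1}$.
\end{pf}

\begin{Cor}
The antighost conditions \eqref{anti} are reachable and complete.
\end{Cor}
\begin{pf}
The projector $\Pi_n^t=E_n^t\Delta_n^t$ has kernel $\Sigma_n^\perp$. Thus $\bP_{n+2}-E_n^t\Delta_n^t\bP_{n+2}\in\Sigma_n^\perp$, which is reachability. If $E_n^t\bL\in\Sigma_n^\perp$, then $0=\Pi_n^tE_n^t\bL=E_n^t\bL$, which is completeness.
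\end{pf}

As a check, take $A=0$, $B=b_0$ and $Z=\zeta_0$. Then $\Delta_0=J=\iu\,b_0\Zb/L_0$, which is $\iu\,b_0\xi_0/L_0$ or $\iu\,b_0d_0/L_0^2$. If moreover $Z=\xi_0$ and $x_j=0$ for all $j\geq1$, then $Y=X_0=\{Q,\xi_0\}$ and $\Delta_{n+1}=R_n$. In particular,
\begin{equation}
\Delta_1=\Bigl(\ \frac{\xi_0\eta b_0}{L_0}\,,\ \ \xi_0\Bigl(1-\frac{X_0\eta b_0}{L_0}\Bigr)\Bigr)^{\!\rm T}.
\end{equation}
These expressions agree with section 5.3 of ref.~\cite{Torii}.

\section{The one-loop determinant}
\label{loop}

At one loop around a classical solution, only the quadratic action \eqref{S} is needed. We define $\e^{-\Gamma}$ as its gauge-fixed Gaussian integral, divided by the same integral at $A=0$. The measure is the flat one in the variables of section~\ref{action}. As for any degenerate quadratic action~\cite{Schwarz}, the result is an alternating product of determinants.

From now on $B=b_0$. For each $n$, the operator $Z$ is $\xi_0$ or $d_0$, and the coefficients in \eqref{gfc} are arbitrary.

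\subsection{The ghost tower at a given level}

Define the level by $\ell=L_0-\alpha'k^2$. In a general picture it is unbounded below, so a level cutoff need not leave finitely many fields. For the quantum numbers that occur in \eqref{S}, however, it does.

\begin{Lem}\label{count}
At fixed momentum, the number of states in $H_{-n,p}$ of level $\ell\in\mathbb Z$ is the coefficient of $q^\ell$ in
\begin{equation}
q^{\,p(n-p)+\frac{n-1}{2}}\,f(q),\qquad
f(q):=\sum_{m\in\mathbb Z}q^{m^2/2}\ \prod_{r\ge1}\frac{(1+q^{r-1/2})^{10}}{(1-q^r)^{13}} .
\end{equation}
Consequently, the states of $\cC_n$ with $\ell\le N$ span a finite-dimensional space, which is zero for $n>2N+1$.
\end{Lem}
\begin{pf}
Consider the sector with $bc$ charge $\mu$, $\xi\eta$ charge $\kappa$ and $\phi$ charge $l$, where $c$, $\xi$ and $\e^\phi$ each have charge one. Then $-n=\mu-\kappa$ and $p=\kappa+l$. The lowest weight in this sector is
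\begin{equation}
\frac{\mu(\mu-3)}2+\frac{\kappa(\kappa-1)}2-\frac{l(l+2)}2
=\frac{(\kappa+p-n-1)^2}{2}+p(n-p)+\frac{n-1}{2}.
\end{equation}
At fixed charges, the excitations of each of the three systems are counted by $\prod_r(1-q^r)^{-1}$. We multiply by the matter character and sum over $\kappa$. The GSO projection keeps the integer powers of $q$. The last statement follows from $p(n-p)\ge0$ for $0\le p\le n$.
\end{pf}

For example, $f=1+12q^{1/2}+78q+376q^{3/2}+\cdots$. At $\ell=1$ the spaces $\cC_0,\dots,\cC_3$ have dimensions $376$, $156$, $24$ and $2$. Their alternating sum is $242$. As proposition~\ref{criterion}(A) requires, this equals the dimension of $W_{1,-1}$ at that level, which has $230$ pure matter states and $12$ states with ghost excitations.

We regularize as follows. Choose a level $N$ and a finite set of momenta that is symmetric under $k\to-k$, with box normalization. Let $V$ be the span of the states with $\ell\le N$ and momentum in this set. We require that $L_0$, and all the $D_j$ at $A=0$, be invertible in $V$. The projector $P$ onto $V$ is BPZ even and commutes with $Q$, $\eta$, $b_0$, $c_0$, $\xi_0$ and $d_0$.

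We restrict all fields to $V$, which amounts to cutting off every propagator. In the rest of this section, all spaces are intersected with $V$, and $\cA$ stands for $P\cA P$. Then $\cQ^2$ no longer vanishes, so the usual BRST argument for gauge independence is unavailable. The proofs below use only that $\cQ$ is BPZ odd and $\{\cQ,\eta\}=0$. These properties survive the cutoff, and they hold for every $A\in K_{1,0}$. It remains true that $\cL$ preserves $W$, where it equals $b_0\cQ=L_0+b_0\cA$.

\subsection{The Faddeev-Popov determinants}

The space $\Sigma_n^\perp$ is dual to $\cC_n/\Sigma_n$. Hence the term of \eqref{S} containing $\bP_{n+2}$ is the bilinear form of the map
\begin{equation}
F_n:\ \Sigma_{n+1}\to\cC_n/\Sigma_n
\end{equation}
induced by $E_{n+1}$. Neither space depends on $A$. We write $D_{n,j}$ for the operator \eqref{D} belonging to $\cC_n$. The symbol $\operatorname{Det}$ denotes a determinant divided by its value at $A=0$.

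\begin{Prop}[Factorization]\label{factor}
For $n\ge0$,
\begin{equation}
\operatorname{Det}F_n=\operatorname{Det}\bigl(\cL|_{W_{-n,-1}}\bigr)\;I_n\,I_{n+1},
\qquad I_n:=\prod_{j=1}^n\operatorname{Det}D_{n,j}.
\label{detF}
\end{equation}
\end{Prop}
\begin{pf}
We find $A$-independent coordinates in which $F_n$ is block triangular. Primes denote the gauge-fixing data for $\cC_{n+1}$.

\smallskip\noindent{\bf (I) Coordinates on $\cC_n/\Sigma_n$.}
For $\bP\in\cC_n$, define
\begin{align}
a_j&:=b_0s_{j-1}\ \in W_{-n-1,j-1}&&(1\le j\le n+1),\\
e_j&:=y_jM\,b_0c_0\,s_{j-1}-x_jb_0t_j\ \in W_{-n,j-1}&&(0\le j\le n+1).
\end{align}
By \eqref{Cj}, these all vanish exactly on $\Sigma_n$. They also take arbitrary values. Indeed, $s_{j-1}=c_0a+w$ and $t_j=c_0w'$ with $a,w,w'\in W$ give $a_j=a$ and $e_j=y_jMw-x_jw'$, and $(x_j,y_j)\ne(0,0)$.

\smallskip\noindent{\bf (II) Coordinates on $\Sigma_{n+1}$.}
Write $\Lambda_j=\sigma_j+\Zb{}'\lambda_j$ as in \eqref{st}. The conditions \eqref{Cj} for $\cC_{n+1}$ are solved by $\lambda_0=w_0$, $\sigma_{n+1}=0$ and
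\begin{equation}
\sigma_{j-1}=x'_ju_j,\qquad \lambda_j=w_j+y'_jc_0M'u_j\qquad(1\le j\le n+1).
\end{equation}
Here $u_j\in W_{-n-1,j-1}$ and $w_j\in W_{-n,j-1}$ are free. They are determined uniquely by $\bL$, again because $(x'_j,y'_j)\neq(0,0)$.

\smallskip\noindent{\bf (III) The matrix of $F_n$.}
For $\bP=E_{n+1}\bL$, the relation $\{\cQ,\eta\}=0$ gives
\begin{equation}
t_j=-\cQ\lambda_j,\qquad s_{j-1}=\cQ\sigma_{j-1}+\lambda_j+\eta\Zb\cQ\Zb{}'\lambda_{j-1}.
\end{equation}
We now use $b_0\cQ=\cL$ on $W$, together with $b_0\lambda_j=y'_jM'u_j$ and $b_0c_0\lambda_j=w_j$. This yields $e_0=\cL w_0$ and, for $1\le j\le n+1$,
\begin{align}
a_j&=(x'_j\cL+y'_jM')\,u_j+(\text{terms in }u_{j-1},\,w_{j-1}),\\
e_j&=(x_j\cL+y_jM)\,w_j+(\text{terms in }u_j,\,u_{j-1},\,w_{j-1}).
\end{align}
Order the variables as $(w_0,u_1,w_1,\dots,u_{n+1},w_{n+1})$ and the outputs as $(e_0,a_1,e_1,\dots,a_{n+1},e_{n+1})$. Then $F_n$ is block lower triangular, with diagonal blocks
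\[
D_{n,0},\ \ D_{n+1,1},\ \ D_{n,1},\ \ \dots,\ \ D_{n+1,n+1},\ \ D_{n,n+1}.
\]
The first block is $\cL$ on $W_{-n,-1}$. The last one is $M$, which does not depend on $A$. The others give $I_nI_{n+1}$.
\end{pf}

\subsection{Summing the tower}

\begin{Prop}[One-loop determinant]\label{oneloop}
For every regulator $V$ as above, every choice of $Z\in\{\xi_0,d_0\}$ at each ghost number, and all coefficients in \eqref{gfc},
\begin{equation}
\e^{-\Gamma}=\prod_{g\in\mathbb Z}\det\Bigl(1+\frac{b_0}{L_0}\cA\ \Big|\ W_{g,-1}\Bigr)^{(-1)^g/2}.
\label{main}
\end{equation}
Equivalently, as a power series in $A$,
\begin{equation}
\Gamma=\frac12\sum_{\nu\ge1}\frac{(-1)^\nu}{\nu}\sum_{g\in\mathbb Z}(-1)^g\,
\mathrm{Tr}_{K_{g,-1}}\Bigl(\frac{b_0}{L_0}\cA\Bigr)^{\nu}.
\label{series}
\end{equation}
\end{Prop}
\begin{pf}
Put $\delta_g:=\operatorname{Det}(\cL|_{W_{g,-1}})$. This is the determinant appearing in \eqref{main}.

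For $w\in W_{2-g,-1}$ and $w'\in W_{g,-1}$, we have
\begin{equation}
\langle\Zb w,\cQ\eta\,\Zb w'\rangle=\langle\xi_0w,\cQ w'\rangle=\langle\xi_0w,c_0\cL w'\rangle .
\label{form}
\end{equation}
The first equality holds because $(\Zb-\xi_0)w$ and $\cQ w'$ both lie in $K$. For the second, insert $1=b_0c_0+c_0b_0$ and use $b_0\xi_0w=0$. The form $\langle\xi_0w,c_0w'\rangle$ is nondegenerate and independent of $A$. Two facts follow.
\begin{itemize}
\item Taking $g=1$, the bosonic integral over $\Sigma_0=\Zb W_{1,-1}$ gives $\delta_1^{-1/2}$.
\item Since $\cQ\eta$ is BPZ even, the left-hand side of \eqref{form} is symmetric in $w$ and $w'$ up to an overall sign. Hence $\delta_g=\delta_{2-g}$.
\end{itemize}

The component fields of $\bP_{-n-1}$ and $\bP_{n+2}$ are fermionic for even $n$ and bosonic for odd $n$. By proposition~\ref{factor},
\begin{equation}
\e^{-\Gamma}=\delta_1^{-1/2}\prod_{n\ge0}\bigl(\delta_{-n}\,I_n\,I_{n+1}\bigr)^{(-1)^n}.
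\end{equation}
By lemma~\ref{count} this product is finite. Indeed, $W_{-n,j-1}\subset\cC_n$ for $1\le j\le n$, and $\xi_0$ embeds $W_{-n,-1}$ in $\cC_{n+1}$, so $I_n=\delta_{-n}=1$ for large $n$. Each $I_n$ with $n\ge1$ occurs twice, with opposite exponents, and $I_0=1$. Therefore
\[
\e^{-\Gamma}=\delta_1^{-1/2}\prod_{n\ge0}\delta_{-n}^{(-1)^n},
\]
which is \eqref{main} because $\delta_{-n}=\delta_{n+2}$. Finally, $b_0\cA/L_0$ maps $K_{g,-1}$ into $W_{g,-1}$. The traces of its powers over the two spaces thus agree, and \eqref{series} follows.
\end{pf}

The right-hand side of \eqref{series} contains no trace of the gauge choice. The denominators $x_jL_0+y_j$ enter only through the factors $I_n$, and they cancel between neighbouring ghost numbers. Each propagator in \eqref{series} has only a simple pole, even if $d_0$ is used for every field. The proof also applies when $\cA$ is replaced by $\rho(L_0)\cA\,\rho(L_0)$ for any function $\rho$, so smooth cutoffs are covered as well.

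\subsection{Amplitudes}

To extract amplitudes, we take as background the generating function of trees, as in the perturbiner method~\cite{RS}. Let $O_1,\dots,O_m\in W_{1,-1}$ be $Q$-closed states whose momenta add up to zero, with $m\geq 3$. Let $\varepsilon_i$ be commuting parameters with $\varepsilon_i^2=0$. A subscript $I\subset\{1,\dots,m\}$ denotes the coefficient of $\prod_{i\in I}\varepsilon_i$.

Assume that $L_0$ is invertible at the total momentum of each $I$ with $2\le|I|\le m-2$. For these $I$, define recursively
\begin{equation}
\begin{aligned}
A_\emptyset&=0,& A_{\{i\}}&=X_0O_i,& A_I&=-\frac{b_0}{L_0}(A^2)_I,\\
U_\emptyset&=1,& U_{\{i\}}&=\xi_0O_i,& U_I&=\frac{b_0}{L_0}(UA)_I .
\end{aligned}
\label{pert}
\end{equation}
Clearly $\eta A=0$. The equations $QA+A^2=0$ and $QU=UA$ hold at first order. If they hold for the proper subsets of $I$, then $(A^2)_I$ and $(UA)_I$ are $Q$-closed, and $\{Q,b_0/L_0\}=1$ shows that they hold for $I$. Thus $U=\e^{\Phi_{\rm cl}}$ is a classical solution through order $m-2$. The two remaining orders would contribute to $\Gamma$ only through self-energies on external legs and through tadpoles, which we omit as usual.

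Substituting \eqref{pert} into \eqref{series} gives the following statement.

\begin{Cor}[One-loop amplitudes]\label{amp}
In every zero-mode gauge \eqref{gfc} and at every cutoff, the coefficient of $\varepsilon_1\cdots\varepsilon_m$ in $\Gamma$ is a sum of one-loop diagrams with cubic star-product vertices and propagators $b_0/L_0$. The external states are the picture-zero states $X_0O_i$, and the states in the loop belong to the small Hilbert space at picture number $-1$.
\end{Cor}

The $\nu$-th term of \eqref{series} is a loop with $\nu$ trees attached. Since $\cA$ multiplies from both sides, planar and nonplanar diagrams both occur. These are the Siegel-gauge diagrams that, together with the omitted ones, cover the moduli space of the annulus with $m$ boundary punctures~\cite{GMW,Zwiebach}. Each has $m$ insertions of $b$, one for each modulus, and no picture-changing operator away from the punctures. This is the first-quantized prescription for the NS loop.

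The double poles also disappear from the tree-level propagation of $\bP_0$ through the background. The free propagator is $\Delta=\iu\,b_0\Zb/L_0$ and the vertex is $\mathcal V=\iu\cA\eta$. Since $\mathcal V$ takes values in $K$, we have $\eta\Delta\mathcal V=(b_0/L_0)\cA\eta$. The amputated two-point function is therefore
\begin{equation}
\sum_{\nu\ge0}\mathcal V(-\Delta\mathcal V)^\nu=\iu\,\cA\sum_{\nu\ge0}\Bigl(-\frac{b_0}{L_0}\cA\Bigr)^\nu\eta .
\end{equation}
Term by term, it is the same for $Z=d_0$ as for $Z=\xi_0$. It has the form expected from the known tree-level S-matrix~\cite{Konopka,Kunitomo}.

\section{Summary and discussion}
\label{summary}

We have extended the gauge fixing of ref.~\cite{Torii} from the perturbative vacuum to an arbitrary classical solution, and to the larger class of conditions \eqref{gfc}. The operators $D_j=x_j\{\cQ,B\}+y_j\{\eta,Z\}$ control the whole problem. They decide whether a gauge is valid, their inverses build the propagators \eqref{R}--\eqref{Deltan}, and they are the diagonal blocks of the Faddeev-Popov operators.

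For zero-mode gauges, all the gauge-dependent blocks cancel in pairs. What remains is the determinant \eqref{main} at picture number $-1$. This extends the free-field reduction of ref.~\cite{KOSTZ} to the interacting theory at one loop and to all these gauges. It also confirms, at this order, the expectation of ref.~\cite{Torii} that the $b_0$-$d_0$ gauges are physically sound.

Several limitations should be stated. Proposition~\ref{oneloop} is an identity between regularized quantities. It shows that removing the cutoff is the same problem as for the cubic Siegel-gauge diagrams, but it does not remove their closed-string divergences, and it does not establish the quantum master equation. It refers to the flat measure for the fluctuation $\Phi$ in $\e^{\Phi_{\rm cl}}\e^\Phi$ and for its ghosts. A background-dependent change of these variables would add a Jacobian. For nonperturbative solutions, the invertibility of the $D_j$ has to be examined case by case. Finally, we have treated neither the Ramond loop, for which one would start from the action of ref.~\cite{KO}, nor higher loops, which involve the interactions among the ghosts.

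\begin{thebibliography}{99}
\bibitem{Witten} E.~Witten, ``Noncommutative geometry and string field theory,'' Nucl.\ Phys.\ B {\bf 268} (1986) 253.
\bibitem{Thorn} C.~B.~Thorn, ``String field theory,'' Phys.\ Rept.\ {\bf 175} (1989) 1.
\bibitem{GMW} S.~B.~Giddings, E.~Martinec and E.~Witten, ``Modular invariance in string field theory,'' Phys.\ Lett.\ B {\bf 176} (1986) 362.
\bibitem{Zwiebach} B.~Zwiebach, ``A proof that Witten's open string theory gives a single cover of moduli space,'' Commun.\ Math.\ Phys.\ {\bf 142} (1991) 193.
\bibitem{Berkovits} N.~Berkovits, ``Super-Poincar\'e invariant superstring field theory,'' Nucl.\ Phys.\ B {\bf 450} (1995) 90 [hep-th/9503099].
\bibitem{KOSTZ} M.~Kroyter, Y.~Okawa, M.~Schnabl, S.~Torii and B.~Zwiebach, ``Open superstring field theory I: gauge fixing, ghost structure, and propagator,'' JHEP {\bf 03} (2012) 030 [arXiv:1201.1761].
\bibitem{Torii} S.~Torii, ``Validity of gauge-fixing conditions and the structure of propagators in open superstring field theory,'' arXiv:1201.1762.
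\bibitem{KSZ} M.~Kiermaier, A.~Sen and B.~Zwiebach, ``Linear $b$-gauges for open string fields,'' arXiv:0712.0627.
\bibitem{FNS} H.~Fuji, S.~Nakayama and H.~Suzuki, ``Open string amplitudes in various gauges,'' hep-th/0609047.
\bibitem{INOT} Y.~Iimori, T.~Noumi, Y.~Okawa and S.~Torii, ``From the Berkovits formulation to the Witten formulation in open superstring field theory,'' JHEP {\bf 03} (2014) 044 [arXiv:1312.1677].
\bibitem{IT} Y.~Iimori and S.~Torii, ``Relation between the reducibility structures and between the master actions in the Witten formulation and the Berkovits formulation of open superstring field theory,'' arXiv:1507.08757.
\bibitem{EKS} T.~Erler, S.~Konopka and I.~Sachs, ``Resolving Witten's superstring field theory,'' arXiv:1312.2948.
\bibitem{EOT} T.~Erler, Y.~Okawa and T.~Takezaki, ``$A_\infty$ structure from the Berkovits formulation of open superstring field theory,'' arXiv:1505.01659.
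\bibitem{Konopka} S.~Konopka, ``The S-matrix of superstring field theory,'' arXiv:1507.08250.
\bibitem{Kunitomo} H.~Kunitomo, ``Tree-level S-matrix of superstring field theory with homotopy algebra structure,'' arXiv:2011.11975.
\bibitem{constrained} N.~Berkovits, ``Constrained BV description of string field theory,'' arXiv:1201.1769.
\bibitem{MN} H.~Matsunaga and M.~Nomura, ``On the BV formalism of open superstring field theory in the large Hilbert space,'' arXiv:1802.04171.
\bibitem{Kluson} J.~Kluso\v{n}, ``Some remarks about Berkovits' superstring field theory,'' hep-th/0105319.
\bibitem{MS} M.~Mari\~no and R.~Schiappa, ``Towards vacuum superstring field theory: the supersliver,'' hep-th/0112231.
\bibitem{Schnabl} M.~Schnabl, ``Analytic solution for tachyon condensation in open string field theory,'' hep-th/0511286.
\bibitem{Schwarz} A.~S.~Schwarz, ``The partition function of degenerate quadratic functional and Ray-Singer invariants,'' Lett.\ Math.\ Phys.\ {\bf 2} (1978) 247.
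\bibitem{RS} A.~A.~Rosly and K.~G.~Selivanov, ``On amplitudes in self-dual sector of Yang-Mills theory,'' hep-th/9611101.
\bibitem{KO} H.~Kunitomo and Y.~Okawa, ``Complete action for open superstring field theory,'' arXiv:1508.00366.
\end{thebibliography}

\end{document}
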